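# A short proof of the discretized sum-product theorem in matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of He's discretized sum-product theorem in simple real algebras, together with his theorems on bounded generation and on irreducible linear actions. No earlier sum-product or projection theorem is used. A random linear combination of boundedly many sum-product sets contains a ball, and an extremal argument removes the random coefficients one at a time.

## 1. Introduction

All vector spaces are real, normed and finite-dimensional. Algebras are associative and unital, and subalgebras contain $1$. We write $B(r)$ for the closed ball of radius $r$ about $0$, and $N_\rho(A)$ for the least number of closed $\rho$-balls covering $A$.

Let $\langle A\rangle_s$ be the set of sums of at most $s$ terms $\pm a_1\cdots a_k$, with $a_i\in A$ and $1\le k\le s$. The empty sum is allowed. Up to changing $s$, this is the set of elements obtained from at most $s$ elements of $\pm A$ by adding and multiplying.

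We call a set $A$:

- *$(\delta,\kappa,\epsilon)$-spread* if $A\subset B(\delta^{-\epsilon})$ and $N_\rho(A)\ge\delta^\epsilon\rho^{-\kappa}$ for all $\rho\ge\delta$;
- *$\rho$-away from subalgebras* if for every proper subalgebra $F$ there is $a\in A$ with $d(a,F)\ge\rho$;
- *$\rho$-irreducible*, when $A\subset\operatorname{End}(\mathbb R^n)$, if for every proper nonzero subspace $W\subset\mathbb R^n$ there are $a\in A$ and $w\in W\cap B(1)$ with $d(aw,W)\ge\rho$.

The following are Theorems 2, 5 and 3 of [He]. The first is the main theorem of that paper.

**Theorem 1 (sum-product).** *Let $E$ be a simple algebra, $\kappa>0$ and $\sigma<\dim E$. There is $\epsilon>0$ such that the following holds for all sufficiently small $\delta$. If $A\subset E$ is $(\delta,\kappa,\epsilon)$-spread and $\delta^\epsilon$-away from subalgebras, and $N_\delta(A)\le\delta^{-\sigma-\epsilon}$, then*
$$N_\delta(A+A)+N_\delta(A+A\cdot A)\ge\delta^{-\epsilon}N_\delta(A).$$

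**Theorem 2 (bounded generation).** *Let $E$ be a simple algebra and $\kappa,\epsilon_0>0$. There are $\epsilon>0$ and $s\ge 1$ such that the following holds for all sufficiently small $\delta$. If $A\subset E$ is $(\delta,\kappa,\epsilon)$-spread and $\delta^\epsilon$-away from subalgebras, then*
$$B(\delta^{\epsilon_0})\subset\langle A\rangle_s+B(\delta).$$

**Theorem 3 (linear actions).** *Let $n\ge1$, $\kappa>0$ and $\sigma<n$. There is $\epsilon>0$ such that the following holds for all sufficiently small $\delta$. If $A\subset\operatorname{End}(\mathbb R^n)$ and $X\subset\mathbb R^n$ are $(\delta,\kappa,\epsilon)$-spread, $A$ is $\delta^\epsilon$-irreducible, and $N_\delta(X)\le\delta^{-\sigma-\epsilon}$, then*
$$N_\delta(X+X)+\max_{a\in A}N_\delta(X+aX)\ge\delta^{-\epsilon}N_\delta(X).$$

### Previous proofs

The case $E=\mathbb R$ is due to Bourgain [B03, B10]. He's proof starts from the sum-product theorem of Bourgain and Gamburd in $\mathbb C^n$ [BG], which builds on Bourgain's. It then uses escape from subvarieties, an estimate for sets of traces, effective diagonalization, an iteration on size and an iteration over scales. Theorem 3 also requires an effective Wedderburn theorem and a change of scale. I know of no other proof for general $E$. The later extension by He and de Saxcé [HS] takes He's results as input.

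Short proofs are known when there are no zero divisors. For $\mathbb R$, Guth, Katz and Zahl [GKZ] gave one under a stronger spacing hypothesis. O'Regan, Shmerkin and Wang [OSW] gave another under weak spacing, based on the solution of the Erdős–Volkmann problem by Edgar and Miller [EM]. O'Regan [OR] treats division algebras.

### What is new

The contribution of this paper is the proof. It passes through a statement with no scale $\delta$ in it.

Call $G$ an *$(\alpha,K)$-set* if it is a compact subset of $B(K)$ carrying a probability measure $\mu$ such that
$$\mu(S)\le K(\operatorname{diam}S)^\alpha\quad\text{for all Borel sets }S.$$

**Theorem 4.** *Let $E$ be a simple algebra and $\alpha>0$. There are $s$ and $C$ such that, for every $K\ge2$ and every $(\alpha,K)$-set $G\subset E$ that is $K^{-1}$-away from subalgebras,*
$$B(K^{-C})\subset\langle G\rangle_s.$$

For $E=\mathbb R$, compare [OSW, Theorem 1.1]. The plan of introducing generic coefficients and then eliminating them comes from [EM] and [OSW]. We add two ingredients, both in Lemma 5.

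1. To eliminate a coefficient one needs a linear relation among the coefficients. We get it by doubling an extremal representation, which costs four summands. The lattice-point count in [OSW] costs a number of summands that grows with $K$. Since our $s$ is independent of $K$, we can take $K$ to be a small power of $1/\delta$.
2. The coefficients are real, hence central. The elimination then needs only that, for all $x$ and $y$, some product $xwy$ is not small. Nothing is inverted or diagonalized, and the classification of simple algebras is not used.

Sections 2–6 prove Theorems 4, 2 and 1. Section 7 derives Theorem 3 from the same lemmas.

Besides linear algebra and Fourier inversion, we use two classical inequalities. Both are also used in [He].

- **Plünnecke–Ruzsa** [TV, Chapter 6]. If $X$ is a finite subset of an abelian group and $|X+X|\le M|X|$, then the iterated sumsets satisfy $|kX-kX|\le M^{2k}|X|$.
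- **Łojasiewicz** [Ło]. Let $P$ be a real polynomial with zero set $Z$, and let $D$ be compact. There is $C$ such that $|P(x)|\ge C^{-1}\min(1,d(x,Z))^C$ for $x\in D$. Here $d(x,\varnothing)=\infty$.

### Conventions

In Sections 2–4 and in Proposition 9, $K\ge2$, and $O(1)$ denotes a bound depending only on the ambient spaces and $\alpha$. We write $x\lesssim y$ for $x\le K^{O(1)}y$. Implied constants in the conclusion of a lemma may also depend on those in its hypotheses.

A *word* is a product of elements of $G$, the empty word being $1$. The letter $R$ denotes $\langle G\rangle_s$ for some $s=O(1)$, which may increase from line to line. Thus $R$ is compact and symmetric, it contains $0$, and its elements have norm $\lesssim1$.

We use the following standard observation of Auerbach.

**(A)** A nonempty compact set $S$ in a $d$-dimensional space contains $a_1,\dots,a_k$, with $k\le d$, such that $S\subset\sum_j[-1,1]a_j$.

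Indeed, choose in $S$ a basis of $\operatorname{span}S$ of maximal volume and apply Cramer's rule.

## 2. Eliminating coefficients

**Lemma 5.** *Let $G$ be an $(\alpha,K)$-set in an algebra $E$. Assume:*

**(P)** *for all $x,y\in E$ there is a word $w$ of length $O(1)$ with $|xwy|\gtrsim|x||y|$;*

**(S)** *$[-1,1]\cdot1\subset t_1R+\dots+t_mR$ for some $m=O(1)$ and real numbers $t_i$ with $|t_i|\lesssim1$.*

*Then there is $x\in E$ with $|x|\gtrsim1$ and $[-1,1]x\subset R$.*

*Proof.* Let $(H_m)$ be the statement that there are $x\in R$ with $|x|\gtrsim1$, and real numbers $t_i$, such that
$$[-1,1]x\subset t_0R+t_1R+\dots+t_mR,\qquad t_0=1,\quad |t_i|\le1.$$
We must prove $(H_0)$.

*Step 1: $(H_m)$ holds for some $m=O(1)$.* Choose a positive integer $M\lesssim1$ bounding the numbers $|t_i|$ in (S). Take $a_1,\dots,a_k\in G$ as in (A). Then $G$ is covered by $(2M)^k$ translates of $\sum_j[0,1/M]a_j$. One of them meets $G$ in a set of measure $\gtrsim1$, hence of diameter $\gtrsim1$. So there is $x\in G-G$ with
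$$|x|\gtrsim1,\qquad x=\sum_j\lambda_ja_j,\qquad|\lambda_j|\le1/M.$$
If $u\cdot1=\sum_it_ir_i$ with $r_i\in R$, then $ux=\sum_{i,j}(t_i\lambda_j)\,r_ia_j$. Since $|t_i\lambda_j|\le1$, this proves the claim, the term with coefficient $t_0$ being zero.

*Step 2: $(H_m)$ implies $(H_{m-1})$ for $m\ge 1$.* Fix $R$, $x$ and the $t_i$ as in $(H_m)$. Among all solutions of
$$ux=\sum_{i=0}^mt_ir_i,\qquad u\in[-1,1],\quad r_i\in R,$$
choose one with $|r_m|$ maximal. This is possible by compactness. One solution is $u=t_m$, $(r_0,\dots,r_m)=(0,\dots,0,x)$, so the maximal one has $|r_m|\ge|x|$.

Choose $e=\pm1$ with $2u-e\in[-1,1]$, and write $(2u-e)x=\sum_it_ir_i'$ with $r_i'\in R$. Subtracting this from twice the maximal solution gives
$$\sum_{i=0}^mt_iy_i=0,\qquad y_0=2r_0-r_0'-ex,\qquad y_i=2r_i-r_i'\quad(i\ge1).$$
By maximality $|r_m'|\le|r_m|$, so $|y_m|\ge|r_m|\ge|x|$.

By (P) there is a word $w$ of length $O(1)$ such that $x'=xwy_m$ has norm $\gtrsim1$. Given $v\in[-1,1]$, write $vx=\sum_it_iq_i$ with $q_i\in R$. Then
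$$vx'=\sum_{i=0}^mt_iq_iwy_m-q_mw\sum_{i=0}^mt_iy_i=\sum_{i=0}^{m-1}t_i\,(q_iwy_m-q_mwy_i).$$
After enlarging $R$, it contains $x'$ and all the expressions in parentheses. This is $(H_{m-1})$.

Applying Step 2 a bounded number of times gives $(H_0)$. ∎

## 3. Random coefficients give a ball

The next lemma is a variant of Kaufman's Fourier-analytic proof [Ka] of Marstrand's projection theorem.

**Lemma 6.** *Let $G$ be an $(\alpha,K)$-set in a space $U$. Let $L_1,\dots,L_k:U\to V$ be linear maps of norm $\lesssim1$, with $k=O(1)$, such that*
$$\max_j|\xi(L_jz)|\gtrsim|\xi||z|\qquad(\xi\in V^*,\ z\in U).$$
*Then there are $m=O(1)$ maps $T_1,\dots,T_m\in\sum_j[-1,1]L_j$ and a radius $r\gtrsim1$ such that*
$$B(r)\subset T_1(G-G)+\dots+T_m(G-G).$$

*Proof.* Let $D$ be the difference of two independent random points with law $\mu$. Then $\mathbb P(|D|\le\rho)\le K(2\rho)^\alpha$. So for $\lambda>0$,
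$$\mathbb E\,e^{-\lambda^2|D|^2}=\int_0^\infty\mathbb P(|D|\le\rho/\lambda)\,2\rho e^{-\rho^2}d\rho\lesssim\lambda^{-\alpha}.$$

Fix an integer $m$ with $m\alpha>\dim V+1$. For $l=1,\dots,m$ put $T_l=\sum_jg_{lj}L_j$, where the $g_{lj}$ are independent standard Gaussians. For $\xi\in V^*$,
$$\mathbb E_g|\hat\mu(\xi\circ T_l)|^2=\mathbb E_D\mathbb E_g\,e^{i\xi(T_lD)}=\mathbb E_D\exp\Big(-\frac12\sum_j\xi(L_jD)^2\Big)\lesssim(1+|\xi|)^{-\alpha}.$$
The last step uses the hypothesis, the previous estimate and the trivial bound $1$.

Put $\phi(\xi)=\prod_l|\hat\mu(\xi\circ T_l)|^2$. By independence and the choice of $m$, the quantity
$$\sum_{l,j}|g_{lj}|+\int_{V^*}(1+|\xi|)\,\phi(\xi)\,d\xi$$
has expectation $\lesssim1$. Fix values of the $g_{lj}$ for which it is $\lesssim1$.

Now $\phi$ is the Fourier transform of a probability measure on the compact set $\Sigma=\sum_lT_l(G-G)$. By Fourier inversion, this measure has a density $f$ with Lipschitz constant $\lesssim1$. Since $\phi\ge0$, the maximum of $f$ is $f(0)$. Since $\Sigma$ has volume $\lesssim1$, we get $f(0)\gtrsim1$.

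Hence $f>0$ on a ball about $0$ of radius $\gtrsim1$, and this ball lies in $\Sigma$. Finally, divide all the $T_l$ by $1+\sum|g_{lj}|$. ∎

## 4. Proof of Theorem 4

Let $d=\dim E$. We first find words $b_1,\dots,b_d$ of length less than $d$ such that
$$\max_{i,j}|\xi(b_izb_j)|\gtrsim|\xi||z|\qquad(\xi\in E^*,\ z\in E).\tag{1}$$
The use of Łojasiewicz's inequality for this purpose follows [dS] and [He].

For $\mathbf x=(x_1,\dots,x_d)\in E^d$, put
$$P(\mathbf x)=\sum\det\big(w_1(\mathbf x),\dots,w_d(\mathbf x)\big)^2.$$
The sum is over all $d$-tuples of noncommutative monomials of degree less than $d$, including the monomial $1$. The span of the monomials in $\mathbf x$ of degree at most $l$ grows strictly with $l$ until it equals the subalgebra generated by $\mathbf x$. So if $P(\mathbf x)=0$, then the $x_i$ lie in a proper subalgebra $F$.

Take $\mathbf a=(a_1,\dots,a_d)\in G^d$ as in (A), repeating elements if necessary. For $\mathbf x$ and $F$ as above, some $a\in G$ satisfies
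$$K^{-1}\le d(a,F)\le\sum_id(a_i,F)\le K\sum_i|a_i/K-x_i|.$$
Thus $\mathbf a/K\in B(1)^d$ is at distance $\gtrsim1$ from the zero set of $P$. Each term of $P$ is homogeneous and nonnegative, so Łojasiewicz's inequality gives $P(\mathbf a)\ge P(\mathbf a/K)\gtrsim1$.

Hence some words $b_1,\dots,b_d$ of length less than $d$ have $|\det(b_1,\dots,b_d)|\gtrsim1$. By Cramer's rule, every element of $B(1)$ is a linear combination of the $b_i$ with coefficients of size $\lesssim1$.

Since $E$ is simple, $EzE$ spans $E$ whenever $z\ne0$. By compactness of the unit spheres, there is $c=c(E)>0$ with
$$\max_{a,b\in B(1)}|\xi(azb)|\ge c\,|\xi||z|.$$
Expanding $a$ and $b$ in the basis $(b_i)$ proves (1).

We now apply (1) three times.

*Property (S).* Apply Lemma 6 to the maps $z\mapsto b_izb_j$. It gives
$$B(r)\subset\sum_{l,i,j}t_{lij}\,b_i(G-G)b_j\subset\sum_{l,i,j}t_{lij}R,$$
with $r\gtrsim1$, $|t_{lij}|\le1$ and $O(1)$ terms. Multiplying by $|1|/r$ gives (S).

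*Property (P).* Given $x$ and $y$, take $\zeta\in E^*$ with $|\zeta|=1$ and $\zeta(x)=|x|$. The functional $\xi(v)=\zeta(xv)$ has norm at least $|x|/|1|$. By (1) with $z=y$, there are $i,j$ such that
$$|x||y|\lesssim|xb_iyb_j|\lesssim|xb_iy|.$$

*The ball.* Lemma 5 now gives $x$ with $|x|\gtrsim1$ and $[-1,1]x\subset R$. After enlarging $R$, it contains the compact convex set $Q=\sum_{i,j}[-1,1]\,b_ixb_j$. By (1), $\max_Q\xi\gtrsim|\xi|$ for every $\xi\in E^*$. So $Q$ contains a ball about $0$ of radius $\gtrsim1$. ∎

## 5. Proof of Theorem 2

From now on we assume, as we may, that $\kappa\le1$ and $\sigma\ge0$. Decreasing $\epsilon$ only strengthens the hypotheses of Theorems 1–3.

**Lemma 7.** *Let $J\ge1$ be an integer, $\eta=3^{-J}$, $0<\epsilon\le\eta$ and $K=\delta^{-2\eta}$, where $\delta$ is small in terms of $J$. If $A$ is $(\delta,\kappa,\epsilon)$-spread, then there is a $(\kappa/3,K)$-set*
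$$A^\sharp\subset\underbrace{A+\dots+A}_{J+1}+B(\delta^2).$$

*Proof.* For $0\le j\le J$, put $\rho_j=\delta^{3^{-j}}$. Let $A_j\subset A$ be a maximal subset with mutual distances greater than $\rho_j$. Then $|A_j|\ge N_{\rho_j}(A)\ge K^{-1}\rho_j^{-\kappa}$.

Put $A^\sharp=A_0+\dots+A_J+B(\delta^2)$. This is a compact subset of $B(K)$ for small $\delta$. Let $\mu$ be the convolution of the uniform probability measures on the $J+2$ summands.

Let $S$ have diameter $\rho$. For each factor of the convolution, $\mu(S)$ is at most the supremum of the masses that this factor gives to translates of $S$. There are three cases.

- If $\rho\le\delta^3$, the ball gives $\mu(S)\le\rho/\delta^2\le\rho^{\kappa/3}$.
- If $\rho_j^3\le\rho\le\rho_j$ for some $j$, then $\mu(S)\le1/|A_j|\le K\rho^{\kappa/3}$.
- If $\rho\ge\rho_J=\delta^\eta$, then $\mu(S)\le1\le K\rho^{\kappa/3}$. ∎

The set $G=A^\sharp\cup\overline A$ is also a $(\kappa/3,K)$-set. Each of its points is within $\delta^2$ of a sum of at most $J+1$ elements of $A$. If $A$ lies in an algebra, expanding products therefore gives
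$$\langle G\rangle_s\subset\langle A\rangle_{s'}+B(K^{C'}\delta^2),\qquad s'=s(J+1)^s.\tag{2}$$
Here $C'$ depends only on $s$ and the algebra.

*Proof of Theorem 2.* Take $s$ and $C$ from Theorem 4 with $\alpha=\kappa/3$, and $C'$ from (2). None of these depends on $J$. Choose $J$ so that $2\eta C\le\epsilon_0$ and $2\eta C'\le1$, and put $\epsilon=\eta$.

Since $G\supset A$, the set $G$ is $K^{-1}$-away from subalgebras. Hence
$$B(\delta^{\epsilon_0})\subset B(K^{-C})\subset\langle G\rangle_s\subset\langle A\rangle_{s'}+B(\delta).\qquad∎$$

## 6. Proof of Theorem 1

What remains is standard Ruzsa calculus, as in [BKT] and [T]. We include the proof. In this lemma, $O(1)$ depends only on $V$ and $s$.

**Lemma 8.** *Let $M\ge2$, and let $X\subset V$ be nonempty and bounded, with $N_\delta(X+X)\le MN_\delta(X)$.*

*(a) Suppose that every $a\in A\subset\operatorname{End}(V)$ satisfies $|a|\le M^{O(1)}$ and $N_\delta(X+aX)\le MN_\delta(X)$. Then for all $T_1,\dots,T_s\in\langle A\rangle_s$,*
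$$N_\delta(T_1X+\dots+T_sX)\le M^{O(1)}N_\delta(X).$$

*(b) Suppose that $V$ is an algebra, $X\subset B(M)$ and $N_\delta(X+X\cdot X)\le MN_\delta(X)$. Then*
$$N_\delta(\langle X\rangle_s)\le M^{O(1)}N_\delta(X).$$

*Proof.* Put $H=X-X+B(2\delta)$. Call a set *small* if it is covered by $M^{O(1)}$ translates of a sum of $O(1)$ copies of $H$. Balls of radius $M^{O(1)}\delta$ are small. So are sums and differences of two small sets, and unions of $M^{O(1)}$ uniformly small sets.

The Plünnecke–Ruzsa inequality, applied after rounding $X$ to a lattice of mesh $\delta$, shows that every small set $Y$ has $N_\delta(Y)\le M^{O(1)}N_\delta(X)$.

Next, if $N_\delta(X+Y)\le MN_\delta(X)$, then $Y$ is small. To see this, take a maximal $F\subset Y$ for which the sets $f+X+B(\delta)$, $f\in F$, are disjoint. They all lie in $X+Y+B(\delta)$, so comparing volumes gives $|F|=O(M)$. Maximality gives $Y\subset F+H$.

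(a) For $a\in A$, the set $aX$ is small, and hence so is $aH$. Thus $a$ maps small sets to small sets. It follows that $a_1\cdots a_kX$ is small for $k\le s$ and $a_i\in A$. Therefore $T_1X+\dots+T_sX$ is small.

(b) It suffices to show that the product sets $X^k$, $k\le s$, are small. We use induction on $k$, the case $k=1$ being clear.

Suppose $X^k\subset F+H+\dots+H$ with $|F|\le M^{O(1)}$. After doubling the number of copies of the symmetric set $H$, we may take $F\subset X^k$. Then
$$X^{k+1}\subset FX+HX+\dots+HX.$$
The set $HX\subset X^2-X^2+B(M^{O(1)}\delta)$ is small, because $X^2$ is. The proof of (a), applied to left multiplication by elements of $X$, shows that $fX$ is small uniformly in $f\in X^k$. Hence $FX$ is small, and so is $X^{k+1}$. ∎

*Proof of Theorem 1.* Let $d=\dim E$, and apply Theorem 2 with $\epsilon_0=(d-\sigma)/(2d)$. This gives $s$ and $c>0$ such that, for all sufficiently small $\epsilon$ and $\delta$,
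$$N_\delta(\langle A\rangle_s)\ge c\,\delta^{-(d+\sigma)/2}.$$
If the conclusion of Theorem 1 fails, Lemma 8(b) with $M=\delta^{-\epsilon}$ gives
$$N_\delta(\langle A\rangle_s)\le\delta^{-\sigma-O(\epsilon)}.$$
These bounds are incompatible when $\epsilon$, and then $\delta$, are small enough. ∎

## 7. Proof of Theorem 3

Let $V=\mathbb R^n$, and give $\operatorname{End}(V)$ the operator norm. The difficulty here is that $A$ may be very close to a proper subalgebra without lying in it. Lemma 5 has no hypothesis about subalgebras, so we can verify (P) and (S) directly.

**Proposition 9.** *Let $G\subset\operatorname{End}(V)$ and $Y\subset V$ be $(\alpha,K)$-sets. Suppose that $1\in G$ and that $G$ is $K^{-1}$-irreducible. Then there are $m=O(1)$ elements $T_1,\dots,T_m\in R$ and $r\gtrsim1$ such that*
$$B(r)\subset T_1(Y-Y)+\dots+T_m(Y-Y).$$

*Proof.* *Step 1: property (P).* Let $v=v_1$ be a unit vector. Suppose that $k<n$, that $v_1,\dots,v_k$ are images of $v$ under words of length less than $k$, and that they span a parallelepiped of $k$-volume $\gtrsim1$. Let $W$ be their span.

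By irreducibility, $d(aw,W)\ge K^{-1}$ for some $a\in G$ and $w\in W\cap B(1)$. By Cramer's rule, the coordinates of $w$ in the basis $(v_i)$ have size $\lesssim1$. So $d(av_i,W)\gtrsim1$ for some $i$, and we put $v_{k+1}=av_i$.

We arrive at $|\det(v_1,\dots,v_n)|\gtrsim1$. It follows that $\max_k|\xi(v_k)|\gtrsim|\xi|$ for all $\xi\in V^*$.

Now apply (A) to the compact set of words of length less than $n$. It gives at most $n^2$ such words $b_i$, independent of $v$ and $\xi$, with
$$\max_i|\xi(b_iv)|\gtrsim|\xi||v|\qquad(\xi\in V^*,\ v\in V).\tag{3}$$

Given $z\in\operatorname{End}(V)$, choose a unit functional $\zeta$ with $|\zeta\circ z|=|z|$. Applying (3) to $\zeta\circ z$ gives
$$\max_j|zb_jv|\gtrsim|z||v|.$$
This implies (P): take $z=x$ and $v=ye$, where $e$ is a unit vector with $|ye|=|y|$. A second application of (3) gives
$$\max_{i,j}|\xi(b_izb_jv)|\gtrsim|\xi||z||v|.\tag{4}$$

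*Step 2: property (S).* Call a subset of $\operatorname{End}(V)$ *spanned* if it lies in some $t_1R+\dots+t_mR$ with $m=O(1)$ and $|t_i|\lesssim1$. Sums, differences and products of two spanned sets are spanned.

For a unit vector $v$, (4) allows us to apply Lemma 6 to $G$ and the maps $z\mapsto b_izb_jv$. After rescaling, we obtain for every $v\in V$ a spanned set $S_v$, with constants independent of $v$, such that
$$S_vv\supset B(|v|).$$
For $v=0$ we take $S_v=\{0\}$.

We now imitate the proof of the Jacobson density theorem. Let $e_1,\dots,e_n$ be a basis of $V$. For $k=0,\dots,n$ we construct a spanned family $\{f_u:u\in[-1,1]\}$ such that each $p_u=f_u-u\cdot1$ annihilates $e_1,\dots,e_k$. For $k=0$, take $f_u=0$.

Given the family for some $k<n$, choose $u_0$ such that $|p_ue_{k+1}|\le2|p_{u_0}e_{k+1}|$ for all $u$. Put $p=2p_{u_0}$ and $v=pe_{k+1}$. For each $u$, choose $g_u\in S_v$ with $g_uv=p_ue_{k+1}$, and set
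$$f_u'=f_u-g_up.$$
The singleton $\{p\}$ is spanned because $1\in R$, so the new family is spanned. Moreover, $f_u'-u\cdot1=p_u-g_up$ annihilates $e_1,\dots,e_{k+1}$.

For $k=n$ we have $f_u=u\cdot1$, which is (S).

*Step 3: the ball.* Lemma 5 gives $x$ with $|x|\gtrsim1$ and $[-1,1]x\subset R$. By (4) with $z=x$, Lemma 6 applies to $Y$ and the maps $b_ixb_j:V\to V$. The resulting maps $T_l$ lie in $\sum_{i,j}[-1,1]\,b_ixb_j$, and hence in $R$ after enlarging it. ∎

*Proof of Theorem 3.* Suppose that the conclusion fails, and adjoin $1$ to $A$. The hypotheses still hold, and $N_\delta(X+aX)\le\delta^{-\epsilon}N_\delta(X)$ for all $a\in A$.

With the notation of Lemma 7, apply Proposition 9 to $G=A^\sharp\cup\overline A$ and $Y=X^\sharp$. Approximate each $T_l$ using (2), and each point of $Y$ by a sum of $J+1$ points of $X$. This gives
$$B(K^{-C})\subset T_1'X+\dots+T_s'X+B(K^C\delta^2),\qquad T_i'\in\langle A\rangle_s,$$
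where $C$ depends only on $n$ and $\kappa$, while $s$ depends only on $n$, $\kappa$ and $J$.

Fix $J$ with $2\eta C\le(n-\sigma)/(2n)$. Then $K^C\delta^2\le\delta$, and for some $c=c(n)>0$,
$$N_\delta(T_1'X+\dots+T_s'X)\ge c\,\delta^{-(n+\sigma)/2}.$$
By Lemma 8(a), the left side is at most $\delta^{-\sigma-O(\epsilon)}$. This is a contradiction when $\epsilon$, and then $\delta$, are small enough. ∎
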